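\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\sph}{{\mathbb{S}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\n}{\nabla}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\zin}{z_{\mathrm{in}}}
\newcommand{\zout}{z_{\mathrm{out}}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fib}{Fib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
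\numberwithin{equation}{section}

\begin{document}

\title[The Bernstein problem in the roto-translation spaces]{The Bernstein problem for the sub-Riemannian area in the roto-translation spaces of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C17, 49Q20, 49Q05}
\keywords{sub-Riemannian geometry, Bernstein problem, perimeter minimizers, pseudo-hermitian manifolds, roto-translation group, Simons cone}

\begin{abstract}
We solve the Bernstein problem for perimeter minimizers in the pseudo-hermitian manifolds $\rr^n\times\sph^{n-1}$, the first of which is the roto-translation group. Every non-trivial entire minimizer is the product of a half-space and the sphere if and only if $n\leq 7$. No regularity is assumed and no condition is imposed on the singular set. In every dimension we prove that a minimizer which is flat at infinity is flat, and we deduce a half-space theorem. The rigidity statements also hold for the structures on positions and orientations used in image analysis. For $n\geq 8$ we construct a minimizer asymptotic to the Simons cone.
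\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}

In $\rr^n$ half-spaces are the only non-trivial entire perimeter minimizers exactly when $n\leq 7$, \cite{Si}, \cite{BDG}. Much of the theory of minimal surfaces in sub-Riemannian geometry has grown out of the search for an analogous statement. In the first Heisenberg group $\hh^1$, entire stable intrinsic graphs of class $\mathcal C^2$ are vertical planes, \cite{BSV}. Complete stable surfaces of class $\mathcal C^2$ were classified in \cite{DGNP} and \cite{HRR}, and those of class $\mathcal C^1$ without singular points in \cite{GR2}. Minimal surfaces in pseudo-hermitian 3-manifolds were studied in \cite{CHMY}. Galli \cite{Ga} obtained variation formulas in the presence of torsion and singular curves, and applied them to complete stable $\mathcal C^2$ surfaces in the roto-translation group $\mathcal{RT}=\rr^2\times\sph^1$. These works assume some regularity, and they rest on the ruling of a minimal surface by characteristic curves, which is special to dimension three. In higher dimensions the expected statement has recently turned out to be false: Giovannardi and Verzellesi \cite{GV} found smooth non-flat minimizing intrinsic graphs in every $\hh^m$, $m\geq 2$.

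Here we show that the roto-translation spaces
\[
M=\rr^n\times\sph^{n-1},\qquad n\geq 2,
\]
behave in a completely different way. With the contact form $\sum\om_i\,dx_i$, the space $M$ is a homogeneous pseudo-hermitian manifold of dimension $2n-1$ with non-vanishing torsion, and it is $\mathcal{RT}$ for $n=2$. We prove that its minimizers are flat exactly when $n\leq 7$, that is, when $\dim M\leq 13$. We work with arbitrary sets of locally finite perimeter. To our knowledge this is the first classification of all the entire minimizers of a contact sub-Riemannian manifold of dimension larger than three.

The space $M$ has no dilations, and we have neither a monotonicity formula nor a regularity theory at our disposal. Moreover the flat hypersurfaces $\{x\cdot e=c\}\times\sph^{n-1}$ have singular points on each of their fibres, so the linearized problem is itself singular. We rely instead on the calibrations of these hypersurfaces. The difference of two nearby calibrations is an almost tangential vector field, and it turns out that this is enough to run a De Giorgi truncation argument at large scales.

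The paper is arranged in the following way. Section two fixes the notation. There we introduce a family of invariant structures on $M$ depending on two parameters. It contains the pseudo-hermitian structure, the structure in which a point can only advance along its orientation $\om$, and their Riemannian approximations.

In section three we estimate the effect of a Euclidean translation on a set of finite perimeter. In section four we use this to show that the blow-downs of a minimizer are Euclidean minimizers.

In section five we study the part of a minimizer lying above a graph of small slope. These are the main estimates of the paper. In section six we obtain from them an improvement of flatness, and then Theorem \ref{th:flat}
\begin{quote}
\emph{Let $n\geq 2$. If one blow-down of an entire minimizer $E\subset M$ is a half-space, then $E$ is the product of a half-space and $\sph^{n-1}$.}
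\end{quote}

In section seven we construct barriers near the Simons cone. They have to be accurate to fourth order, and they need a separate treatment near the singular set.

Finally in section eight we prove the classification, Theorem \ref{th:main}
\begin{quote}
\emph{Let $2\leq n\leq 7$. For every structure of the family, the non-trivial entire perimeter minimizers of $M$ are exactly the sets $\{x\cdot e<c\}\times\sph^{n-1}$.}
\end{quote}
and that the bound on $n$ is sharp, Theorem \ref{th:sharp}
\begin{quote}
\emph{Let $n\geq 8$. The pseudo-hermitian manifold $M$ contains an entire perimeter minimizer whose blow-down is bounded by the product of the Simons cone and $\rr^{n-8}$.}
\end{quote}
We also show that minimizing subgraphs are flat for $n\leq 8$, and that a minimizer contained in a half-space is flat for every $n$.

Several ideas are borrowed. Improving flatness only above a fixed height, and then letting that height tend to zero, is Savin's scheme for the Allen--Cahn equation, \cite{Sa}; see \cite{Wa} for a variational version, and \cite{AL}, \cite{Fe} for related large scale arguments in homogenization. The passage from translation estimates to isoperimetric inequalities comes from \cite{CS}, and the use of upper and lower limits from \cite{BP}. Our barriers start from a variant of the sub-calibration in \cite{DP}. Trapping a minimizer between two ordered objects near the Simons cone is the method of \cite{LWW}.

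The spaces $M$ also matter outside geometry. Minimal surfaces in $\mathcal{RT}$ model the completion of images by the visual cortex, \cite{CiSa}, \cite{HP}, and $\rr^3\times\sph^2$ is the domain of diffusion-weighted magnetic resonance images, \cite{DF}. Theorem \ref{th:main} covers the structures used in both settings.

\section{Preliminaries}

We write $\sph=\sph^{n-1}$, we denote by $d\om$ its invariant probability measure, and we give $M=\rr^n\times\sph$ the measure $dx\,d\om$. Points of $\rr^n$ are written $x=(x',x_n)$. Balls of $\rr^n$ and $\rr^{n-1}$ are denoted by $B_r$ and $B'_r$. We fix $\alpha,\beta\geq 0$, not both zero, and put
\[
A_\om=\alpha\,\om\otimes\om+\beta\,(I-\om\otimes\om),\qquad \n_hf=(A_\om\n_xf,\n_\om f).
\]
For $V=(V^x,V^\om)$ with values in $\rr^n\times T_\om\sph$ we set $\divv_hV=\divv_x(A_\om V^x)+\divv_\om V^\om$. This defines a bracket generating structure. The maps $(x,\om)\mapsto(Ox+y,O\om)$, with $O\in O(n)$ and $y\in\rr^n$, are isometries.

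The \emph{pseudo-hermitian structure} is the case $(\alpha,\beta)=(0,1)$. Its horizontal distribution is the kernel of $\sum\om_i\,dx_i$, and its CR structure is that of the tube $\{x+i\om\}\subset\mathbb C^n$. The case $\beta=0$ is the one used in \cite{CiSa} and \cite{DF}. For $n=2$ a rotation of $\om$ by $\pi/2$ interchanges $\alpha$ and $\beta$, so \emph{we may and do assume that $n\geq 3$ whenever $\alpha=0$}. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n,\alpha,\beta$.

A measurable set $E\subset M$ has \emph{locally finite perimeter} if $D_h\one_E=(A_\om D_x\one_E,D_\om\one_E)$ is a Radon measure. We then write $D_h\one_E=-\nu_h|\partial E|$ with $|\nu_h|=1$, and $P(E;U)=|\partial E|(U)$, $P(E)=P(E;M)$. For a smooth set in the pseudo-hermitian structure this is, up to a constant factor, the sub-Riemannian area $\int|N_h|\,d\Sigma$ of the boundary. Sets are identified up to null sets, $\spt E$ is the support of $\one_E\,dx\,d\om$, and $\partial E=\spt E\cap\spt(M\setminus E)$.

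\begin{definition}
A set $E$ of locally finite perimeter is an (entire) \emph{minimizer} if $P(E;U)\leq P(E';U)$ whenever $U$ is open and bounded and $E\triangle E'\Subset U$. It is \emph{non-trivial} if $\partial E\neq\emptyset$, that is, if $E\neq\emptyset,M$. It is \emph{flat} if $E=\{x\cdot e<c\}\times\sph$ for a unit vector $e$ and some $c\in\rr$.
\end{definition}

For $p\in\rr^n$ we define
\[
N_\om(p)=|A_\om p|,\qquad V_\om(p)=\Big(\frac{A_\om p}{|A_\om p|},0\Big),\qquad W_\om(p)=\frac{A_\om^2p}{|A_\om p|},
\]
with $V_\om(p)=0$ and $W_\om(p)=0$ if $A_\om p=0$. By rotation invariance there is $\kappa>0$ with
\begin{equation}\label{eq:kappa}
\int N_\om(p)\,d\om=\kappa|p|,\qquad \int W_\om(p)\,d\om=\kappa\frac p{|p|}\qquad(p\neq0).
\end{equation}
If $f$ has compact support and $D_hf$ is a measure, then the projection of the measure $A_\om D_xf$ to $\sph$ vanishes. Hence
\begin{equation}\label{eq:closed}
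\int V_\om(p)\cdot dD_hf=0 .
\end{equation}

\begin{remark}\label{rem:cal}
On the boundary of $\{x\cdot e<c\}\times\sph$ we have $\nu_h=V_\om(e)$. So \eqref{eq:closed} shows that flat sets are minimizers. In particular the planes $\{ax+by+c=0\}$ of $\mathcal{RT}$ are stable. They are listed as unstable in \cite[\S 10]{Ga}, and have to be added to the classification given there.
\end{remark}

\begin{lemma}\label{lem:slice}
Let $E$ have locally finite perimeter and let $z$ be a Lipschitz function on a bounded open set $U\subset M$, with $dz\neq0$ almost everywhere. Let $\mu_t$ be the measures on $\{z=t\}$ given by the coarea formula $\one_E\,dx\,d\om=\int\mu_t\,dt$, and let $G_t=E\cap\{z>t\}\subset U$. For almost every $t$ we have, in $U$,
\begin{equation}\label{eq:slice}
D_h\one_{G_t}=-\one_{\{z>t\}}\,\nu_h|\partial E|+\n_hz\,\mu_t .
\end{equation}
If moreover $G_t\Subset U$ and $P(E;U)\leq P(E\setminus G_t;U)$, then
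\begin{equation}\label{eq:cut}
P(E;\{z>t\})\leq\int|\n_hz|\,d\mu_t ,\qquad P(G_t)\leq 2\int|\n_hz|\,d\mu_t,
\end{equation}
and for every smooth $V$ with $|V|\leq1$
\begin{equation}\label{eq:key}
\int_{G_t}\divv_hV+\int_{\{z>t\}}(1-V\cdot\nu_h)\,d|\partial E|\leq\int\big(|\n_hz|-V\cdot\n_hz\big)\,d\mu_t .
\end{equation}
The last inequality also holds for $V=V_\om(p)$, with the first term equal to zero.
\end{lemma}

\begin{proof}
Apply the Leibniz rule to $\one_E\min\{1,(z-t)_+/\delta\}$ and let $\delta\to0$. Lebesgue's differentiation theorem in $t$ gives \eqref{eq:slice}. For almost every $t$ we also have $|\partial E|(\{z=t\})=0$, and then $P(E\setminus G_t;U)=P(E;\{z<t\})+\int|\n_hz|\,d\mu_t$. This gives \eqref{eq:cut}. To get \eqref{eq:key}, pair \eqref{eq:slice} with $V$ and use \eqref{eq:cut}, together with \eqref{eq:closed} when $V=V_\om(p)$.
\end{proof}

We take two facts from the general theory, \cite{GN}. Sequences of sets with locally bounded perimeter are precompact in $L^1_{\rm loc}$. Moreover, if $Q>n$ is the homogeneous dimension of $M$, then
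\begin{equation}\label{eq:small}
P(G)\geq c\,|G|^{1-1/Q}\qquad\text{whenever }|G|\leq c .
\end{equation}
This follows by adding up the relative isoperimetric inequalities of \cite{GN} over a covering of $M$ by congruent small balls with bounded overlap, as in \cite{GR1}.

\section{Translation estimates for sets of finite perimeter.}

We call a Borel function $w\geq0$ on $\sph$ a \emph{$\Lambda$-admissible weight} if
\[
\int|f|\,w\,d\om\leq\Lambda\Big(\int|f|\,d\om+|Df|(\sph)\Big)\qquad\text{for all }f\in BV(\sph).
\]
Such weights measure the failure of $N_\om$ to be smooth. We put $N^\rho_\om=(N_\om^2+\rho^2)^{1/2}$.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(i)] For every $\eps\in(0,1/4]$ there is a $C$-admissible weight $w\geq1$ such that, whenever $|e-e_n|\leq\eps$ and $|p-e_n|\leq\eps$,
\[
0\leq N_\om(p)-W_\om(e)\cdot p\leq C\eps^2w(\om),\qquad |W_\om(e)-W_\om(e_n)|\leq C\eps\, w(\om).
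\]
\item[(ii)] For $0<\rho\leq1$ and $1/2\leq|p|\leq2$ the weight $\om\mapsto\tr D^2N^\rho_\om(p)$ is $C$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha,\beta>0$ everything is smooth and we take $w=1$. Otherwise let $\vartheta$ be the angle between $\om$ and $e_n$ in (i), and between $\om$ and $p$ in (ii).

Let $\alpha=0$, so that $n\geq3$. The divergence of $\cos\vartheta\,\partial_\vartheta$ is at least $(n-2)/\sin\vartheta-(n-1)$. An integration by parts shows that $w=1/\sin\vartheta$ is admissible. Now (ii) follows from $\tr D^2N^\rho_\om\leq C/N_\om$. If $\sin\vartheta\geq2\eps$, then $N_\om\geq c\sin\vartheta$ on the $\eps$-ball about $e_n$, and (i) follows from Taylor's formula. If $\sin\vartheta<2\eps$, the two quantities in (i) are at most $C\eps$ and $C$, which is enough.

Let $\beta=0$. The mean of $|f|$ over the parallel of angle $\vartheta$ is a $BV$ function of $\vartheta$. So on $\{|\cos\vartheta|\leq1/2\}$ it is bounded by $C\|f\|_{BV}$. Hence a function of $\cos\vartheta$ is $C$-admissible if its integral over $[-1,1]$ and its supremum on $\{|\cos\vartheta|\geq1/2\}$ are bounded. This applies to $w=1+\eps^{-1}\one_{\{|\cos\vartheta|\leq\eps\}}$ and to $\tr D^2N^\rho_\om(p)=\alpha^2\rho^2(\alpha^2(\om\cdot p)^2+\rho^2)^{-3/2}$. Finally $W_\om(e)=\alpha\operatorname{sgn}(\om\cdot e)\,\om$. So the two quantities in (i) vanish when $|\cos\vartheta|>\eps$, and are at most $C\eps$ and $C$ otherwise.
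\end{proof}

Given a bounded set $G$ of finite perimeter we define
\[
u_G(x)=\int\one_G(x,\om)\,d\om,\qquad d_G(h)=\|u_G(\cdot+h)-u_G\|_{L^1(\rr^n)},\qquad \Fib(G)=|D_\om\one_G|(M).
\]
The function $d_G$ is subadditive. If $w(x,\cdot)$ is $\Lambda$-admissible for every $x$, the Poincar\'e inequality on each fibre gives
\begin{equation}\label{eq:poincare}
\int_M|\one_G-u_G|\,w\leq C\Lambda\Fib(G).
\end{equation}

\begin{lemma}\label{lem:select}
Let $B:\sph\to\rr^n$ be bounded and Borel, and assume that $Y=A_\om B$ has $\Lambda$-admissible modulus $|Y|$. Let $T$ be the total variation of the measure $B\cdot A_\om D_x\one_G$. For every $\delta>0$ there is $b\in\rr^n$ such that
\[
\Big|b-\int Y\,d\om\Big|\leq\delta,\qquad |b\cdot e_n|\leq\int|Y\cdot e_n|\,d\om,\qquad d_G(tb)\leq C_{\Lambda,\delta}\big(\Fib(G)+|t|\,T\big)\quad(t\in\rr).
\]
\end{lemma}

\begin{proof}
Let $f$ be a mollification of $\one_G$ in the variable $x$, and $u$ its mean in $\om$. It is enough to prove the claim for $u$, since the vectors $b$ are bounded and we can pass to the limit. Put
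\[
g_1(\om)=\|f(\cdot,\om)-u\|_{L^1},\qquad g_2(\om)=\|Y(\om)\cdot\n_xf(\cdot,\om)\|_{L^1}.
\]
Then $\int g_1|Y|\leq C\Lambda\Fib(G)$ and $\int g_2\leq T$. Let $S_0\subset\sph$ be the set where $Y\neq0$, $g_1\leq K\Fib(G)$ and $g_2\leq KT|Y|$. By Chebyshev's inequality $\int_{\sph\setminus S_0}|Y|\leq(C\Lambda+1)/K$. We choose $K$ so that this is at most $\delta$. Then $b=\int_{S_0}Y\,d\om$ has the first two properties.

In finite dimensions the mean of a probability measure lies in the convex hull of any set of full measure. So by Carath\'eodory's theorem $b=\sum_{i=0}^nt_iy_i$, where $y_i=Y(\om_i)/|Y(\om_i)|$, $\om_i\in S_0$, $t_i\geq0$ and $\sum t_i\leq\Lambda$. Comparing $u$ with $f(\cdot,\om_i)$ we get
\[
\|u(\cdot+ty_i)-u\|_{L^1}\leq 2K\Fib(G)+|t|KT .
\]
The last property follows by subadditivity.
\end{proof}

\begin{lemma}\label{lem:box}
If $D\subset\rr^n$ has measure $2|G|>0$, then $|G|\leq2\sup_{h\in D}d_G(h)+C\Fib(G)$.
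\end{lemma}

\begin{proof}
By \eqref{eq:poincare},
\[
d_G(h)+C\Fib(G)\geq\|u_G(\cdot+h)-\one_G\|_{L^1(M)}\geq|G|-\int u_G(x)u_G(x+h)\,dx .
\]
The mean of the last integral over $h\in D$ is at most $|G|^2/|D|=|G|/2$.
\end{proof}

\begin{corollary}\label{cor:iso}
Every bounded set $G$ of finite perimeter satisfies
\[
d_G(h)\leq C(1+|h|)P(G),\qquad P(G)\geq c\min\big\{|G|^{1-1/Q},|G|^{1-1/n}\big\}.
\]
\end{corollary}

\begin{proof}
Lemma \ref{lem:select} with $Y=W_\om(e_i)$ and \eqref{eq:kappa} give a basis $b_1,\dots,b_n$, close to $\kappa e_1,\dots,\kappa e_n$, with $d_G(tb_i)\leq C(1+|t|)P(G)$. This proves the first inequality. Taking a ball for $D$ in Lemma \ref{lem:box} we get $|G|\leq C(1+|G|^{1/n})P(G)$, and we conclude with \eqref{eq:small}.
\end{proof}

\section{The structure of minimizers at infinity.}

\begin{lemma}\label{lem:density}
Let $E$ be a minimizer. Then $P(E;B_r(x_0)\times\sph)\leq Cr^{n-1}$ for all $x_0$ and $r$. If $(x_0,\om_0)\in\spt E$, then
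\[
|E\cap(B_r(x_0)\times\sph)|\geq c\min\{r^Q,r^n\}.
\]
The same holds for $M\setminus E$.
\end{lemma}

\begin{proof}
Let $G(r)=E\cap(B_r(x_0)\times\sph)$ and $m(r)=|G(r)|$. By \eqref{eq:cut} with $z=-|x-x_0|$ we have $P(G(r))\leq Cm'(r)\leq Cr^{n-1}$ for almost every $r$. If $(x_0,\om_0)\in\spt E$, then $m>0$, and Corollary \ref{cor:iso} gives $m'\geq c\min\{m^{1-1/Q},m^{1-1/n}\}$. It remains to integrate. The complement of a minimizer is a minimizer.
\end{proof}

We say that $E_\infty\subset\rr^n$ is a \emph{blow-down} of $E$ if, for some sequence $R_j\to\infty$, the sets $E^j=\{(x/R_j,\om):(x,\om)\in E\}$ converge in $L^1_{\rm loc}$ to $E_\infty\times\sph$.

\begin{proposition}\label{prop:blowdown}
A non-trivial minimizer has a blow-down. Every blow-down is a non-trivial minimizer of the Euclidean perimeter in $\rr^n$.
\end{proposition}

\begin{proof}
Fix $L$ and choose a radius $r\in(LR_j,2LR_j)$ such that $G=E\cap(B_r\times\sph)$ has perimeter at most $C_LR_j^{n-1}$. Let $u_j(x)=u_G(R_jx)$. By \eqref{eq:poincare} and Corollary \ref{cor:iso},
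\[
\|\one_{E^j}-u_j\|_{L^1(B_L\times\sph)}\leq C_L/R_j,\qquad\|u_j(\cdot+h)-u_j\|_{L^1}\leq C_L(|h|+1/R_j).
\]
The Kolmogorov--Riesz theorem and a diagonal argument give a blow-down. Lemma \ref{lem:density} shows that any blow-down $E_\infty$ and its complement have positive measure.

By \eqref{eq:kappa}, $P(F\times\sph;U\times\sph)=\kappa P_{\rr^n}(F;U)$ for $F\subset\rr^n$. Discarding the derivatives in $\om$ and using lower semicontinuity we get, for every $t>0$,
\[
\kappa P_{\rr^n}(E_\infty;B_t)\leq\liminf_j R_j^{1-n}P(E;B_{tR_j}\times\sph).
\]
Let $F$ have locally finite perimeter, with $F\triangle E_\infty\Subset B_L$. For almost every $t>L$ we replace $E$ by $R_jF\times\sph$ in $B_{tR_j}\times\sph$. Minimality and \eqref{eq:slice} give
\[
R_j^{1-n}P(E;B_{tR_j}\times\sph)\leq\kappa P_{\rr^n}(F;B_t)+C\int_{\partial B_t\times\sph}|\one_{E^j}-\one_{E_\infty\times\sph}| .
\]
Along a subsequence the last integral tends to zero for almost every $t$. Hence $E_\infty$ is minimizing.
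\end{proof}

\section{Two estimates for the part of a minimizer above a graph.}\label{sec:cap}

In this section $E$ is a minimizer, $U_0\subset\rr^n$ is a bounded open set, and $\varphi$ is an $\eps$-Lipschitz function on $\rr^{n-1}$, where $\eps>0$ is smaller than a constant depending on $n,\alpha,\beta$. We use the notation of Lemma \ref{lem:slice} with $U=U_0\times\sph$ and $z=x_n-\varphi(x')$, and \emph{we assume that $G_0\Subset U$}. With the weight $w$ of Lemma \ref{lem:weights}(i) we put
\[
\mathcal V(t)=\int_{G_t}w,\qquad a(t)=\int w\,d\mu_t=-\mathcal V'(t).
\]
The first estimate says that a translation parallel to $\{x_n=0\}$ costs $\eps$ times less than a general one.

\begin{proposition}\label{prop:cap}
For almost every $t>0$ the set $G=G_t$ satisfies, with $a=a(t)$,
\begin{gather}
\int_{\{z>t\}}\big(1-V_\om(e)\cdot\nu_h\big)\,d|\partial E|\leq C\eps^2a\qquad\text{if }|e-e_n|\leq\eps,\label{eq:excess}\\
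\Fib(G)\leq C\eps a,\qquad d_G(h)\leq C\big(\eps+\eps|h'|+|h_n|\big)a .\label{eq:aniso}
\end{gather}
\end{proposition}

\begin{proof}
We have $|\n_xz-e_n|\leq\eps$, so \eqref{eq:excess} follows from \eqref{eq:key} and Lemma \ref{lem:weights}(i). By \eqref{eq:cut}, $P(G)\leq Ca$. Since $z$ does not depend on $\om$, only the first term of \eqref{eq:slice} contributes to $\Fib(G)$. As $|\nu_h^\om|^2\leq2(1-V_\om(e_n)\cdot\nu_h)$, the Cauchy--Schwarz inequality gives $\Fib(G)\leq C\eps a$.

Fix $i<n$. Let $e=e_n+\eps e_i$, $V'=V_\om(e)$ and $V=V_\om(e_n)$. For every vector $\xi$ we have
\[
|(V'-V)\cdot\xi|\leq(|\xi|-V'\cdot\xi)+(|\xi|-V\cdot\xi).
\]
We apply this to both terms of \eqref{eq:slice}. By \eqref{eq:excess} and Lemma \ref{lem:weights}(i), the measure $\eps^{-1}(V'-V)\cdot D_h\one_G$ has total variation at most $C\eps a$. The corresponding field in Lemma \ref{lem:select} is $Y=\eps^{-1}(W_\om(e)-W_\om(e_n))$. By Lemma \ref{lem:weights}(i) and \eqref{eq:kappa},
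\[
|Y|\leq Cw,\qquad |Y\cdot e_n|=\frac{N_\om(e_n)-W_\om(e)\cdot e_n}{\eps}\leq C\eps w,\qquad\int Y\,d\om=\kappa e_i+O(\eps).
\]
So Lemma \ref{lem:select} gives $b_i$ with
\[
|b_i-\kappa e_i|\leq\kappa/(2n),\qquad|b_i\cdot e_n|\leq C\eps,\qquad d_G(\lambda b_i)\leq C(1+|\lambda|)\eps a .
\]
The same lemma with $Y=W_\om(e_n)$ gives $b_n$ with $|b_n-\kappa e_n|\leq\kappa/(2n)$ and $d_G(\lambda b_n)\leq C(\eps+|\lambda|)a$. Any $h$ can be written as $\sum\lambda_ib_i$ with $|\lambda_i|\leq C|h|$. Looking at the last component we find $|\lambda_n|\leq C(|h_n|+\eps|h|)$. Subadditivity now gives \eqref{eq:aniso}.
\end{proof}

\begin{proposition}\label{prop:decay}
For every $t\geq0$,
\[
|G_t|\leq\eps\exp\Big(2n\big(\mathcal V(0)/\eps\big)^{1/n}-\frac{t}{C\eps}\Big).
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:box} with $D=\{|h'|\leq r,\ |h_n|\leq\eps r\}$, where $r=c(|G_t|/\eps)^{1/n}$ is chosen so that $|D|=2|G_t|$. By \eqref{eq:aniso}, $|G_t|\leq C\eps(1+r)a(t)$. By \eqref{eq:poincare}, $|G_t|\leq\mathcal V(t)\leq C|G_t|+C\eps a(t)$. Hence the absolutely continuous function $y=\mathcal V/\eps$ satisfies
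\[
y\leq-C\eps\,(1+y^{1/n})\,y' .
\]
So $\log y+ny^{1/n}$ decreases at rate at least $1/(C\eps)$ as long as $y>0$. Since $\log y\leq ny^{1/n}$, the claim follows.
\end{proof}

\section{Improvement of flatness.}

We say that $E$ \emph{has height at most $\theta$ in $B_R$} if there is a unit vector $e$ such that, in $B_R\times\sph$,
\[
\spt E\subset\{x\cdot e\leq\theta\},\qquad\spt(M\setminus E)\subset\{x\cdot e\geq-\theta\}.
\]

\begin{proposition}\label{prop:improve}
There is $\eta\in(0,1)$, and for every $\theta_0>0$ there is $\eps_0>0$, with the following property. Let $E$ be a minimizer such that $\partial E$ meets $\{0\}\times\sph$. If $E$ has height at most $\theta$ in $B_R$ and $\theta_0\leq\theta\leq\eps_0R$, then $E$ has height at most $\eta\theta/2$ in $B_{\eta R}$.
\end{proposition}

\begin{proof}
Consider minimizers $E_j$ as in the statement, with $e=e_n$, $\theta_j\geq\theta_0$ and $\theta_j/R_j\to0$. Then $R_j\to\infty$. It is enough to prove the conclusion along a subsequence, with $\eta$ depending only on $n$. We write $\theta,R$ for $\theta_j,R_j$, and we use the coordinates
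\[
y'=x'/R,\qquad y_n=x_n/\theta,
\]
in which $E_j$ becomes $\tilde E_j$. Volumes are divided by $\theta R^{n-1}$. We apply Section \ref{sec:cap} with $U_0=\{|y'|<1/2,\ |y_n|<3\}$ and $\varphi(x')=\theta\psi(y')$. If $\psi$ is $L$-Lipschitz, then $\eps=L\theta/R\to0$. We always have $a(t)\leq CR^{n-1}$.

\medskip
\emph{Step 1: convergence to a subgraph.} Let $\psi$ be a fixed Lipschitz function with values in $[-2,2]$, equal to $-2$ on $B'_{1/3}$ and to $2$ outside $B'_{2/5}$. Choose $t\in(0,\theta/2)$ for which Proposition \ref{prop:cap} holds. The set $G_t$ coincides with $E_j$ over $\Omega=\{|y'|<1/3,\ |y_n|<3/2\}$. Hence
\begin{equation}\label{eq:fib}
|D_\om\one_{E_j}|(\Omega\times\sph)\leq C\theta R^{n-2}.
\end{equation}
Let $u_j$ be $u_{G_t}$ in the coordinates $y$. By \eqref{eq:poincare} and \eqref{eq:aniso},
\[
\|\one_{\tilde E_j}-u_j\|_{L^1(\Omega\times\sph)}\leq C/R,\qquad\|u_j(\cdot+h)-u_j\|_{L^1}\leq C(|h|+1/R).
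\]
So, along a subsequence, $\tilde E_j\to\tilde E\times\sph$ in $L^1(\Omega\times\sph)$ for some $\tilde E\subset\Omega$.

Let $\zeta=\zeta(y)\geq0$ be smooth with compact support in $\Omega$. By \eqref{eq:excess},
\[
R^{1-n}\int_{E_j}W_\om(e_n)\cdot\n_x\zeta=R^{1-n}\int\zeta\,V_\om(e_n)\cdot\nu_h\,d|\partial E_j|\geq-C(\theta/R)^2\sup\zeta .
\]
The left side tends to $\kappa\int_{\tilde E}\partial\zeta/\partial y_n\,dy$. Thus $\one_{\tilde E}$ is non-increasing in $y_n$, and $\tilde E=\{y_n<v(y')\}$ for a measurable function $v$ with $|v|\leq1$.

For $y'\in B'_{1/3}$ let $\overline v(y')$ be the largest $y_n$ such that $(y',y_n)$ is the limit, along some subsequence, of projections of points of $\spt\tilde E_j$. Let $\underline v(y')$ be the smallest $y_n$ with the same property for the complements. These functions take values in $[-1,1]$. The first is upper semicontinuous, the second is lower semicontinuous, and $\underline v\leq v\leq\overline v$ almost everywhere.

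\medskip
\emph{Step 2: a mean value inequality.} We claim that, for $y_0\in B'_{1/4}$, $r\leq1/20$ and $l\geq-1$,
\begin{equation}\label{eq:mean}
\overline v(y_0)\leq l+C\Big(r^{1-n}\int_{B'_r(y_0)}(v-l)_+\Big)^{1/n}.
\end{equation}
Let $I$ be the integral in \eqref{eq:mean}. Take $L=3/r$ and $\psi=l+L|y'-y_0|$. Then $G_0\Subset\Omega\times\sph$, and $G_0$ lies over $B'_r(y_0)$. By \eqref{eq:poincare}, \eqref{eq:fib} and Step 1, $\mathcal V(0)\leq(CI+o(1))\,\theta R^{n-1}$. Proposition \ref{prop:decay} gives, for $\lambda>0$,
\[
|G_{\lambda\theta}|\leq\exp\Big(R\Big[2n\Big(\frac{CI+o(1)}{L}\Big)^{1/n}-\frac{\lambda}{CL}\Big]\Big).
\]
So $|G_{\lambda\theta}|\to0$ if $\lambda>C'(r^{1-n}I)^{1/n}$, for a suitable constant $C'$. Here the volume is that of $M$, without rescaling. Let $0<\delta<1$ and suppose that $\spt E_j\cap U$ contains a point $(x,\om)$ with $z\geq(\lambda+\delta)\theta$. Then $B_{\delta\theta_0/2}(x)\subset U_0\cap\{z>\lambda\theta\}$, and Lemma \ref{lem:density} bounds $|G_{\lambda\theta}|$ from below by a positive number independent of $j$. For large $j$ this is impossible. Hence $\overline v(y_0)\leq l+\lambda+\delta$, which proves \eqref{eq:mean}.

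By \eqref{eq:mean}, $\overline v\leq v$ at every Lebesgue point of $v$. Arguing in the same way with the complements, we get $\underline v=v=\overline v$ almost everywhere in $B'_{1/4}$.

\medskip
\emph{Step 3: $\overline v$ is subharmonic in $B'_{1/4}$.} Otherwise there are a closed ball $\overline{B'_r}(y_0)\subset B'_{1/4}$ and a smooth function $\psi$ on it with $\Delta\psi<0$, $\psi(y_0)=\overline v(y_0)$, and $\psi>\overline v$ away from $y_0$. Choose $\delta\in(0,1/2)$ such that $\psi-2\delta>\overline v$ for $r/2\leq|y'-y_0|\leq r$. We use Lemma \ref{lem:slice} over $\{|y'-y_0|<r,\ |y_n|<3\}$, with $z=x_n-\theta(\psi(y')-\delta)$. For large $j$ and $t>0$ the set $G=G_t$ is compactly contained in this region, and it lies over $\Omega$. We choose a level $t=o(\theta)$ for which the lemma holds.

Take $V=(A_\om\n z/N^\rho_\om(\n z),0)$ in \eqref{eq:key}. The integrand on the right is at most $\rho$, so
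\[
\limsup_{\rho\to0}\int_G\tr\big(D^2N^\rho_\om(\n z)\,D^2z\big)\leq0 .
\]
We have $|D^2z|\leq C_\psi\theta R^{-2}$, and $D^2N^\rho_\om\geq 0$. By Lemma \ref{lem:weights}(ii), \eqref{eq:poincare} and \eqref{eq:fib}, replacing $\one_G$ by $u_G$ changes the integral by at most $C_\psi\theta^2R^{n-4}$, uniformly in $\rho$. After this replacement we can integrate in $\om$.

The function $\int N^\rho_\om(p)\,d\om$ is radial. Differentiating under the integral sign, we see that as $\rho\to0$ its first radial derivative tends to $\kappa$ and the second one is $O(\rho)$, uniformly near $|p|=1$. So its Hessian tends to that of $\kappa|p|$. Since $\n z\to e_n$ uniformly as $j\to\infty$, and $D^2z=-\theta R^{-2}D^2\psi$, we obtain
\[
\kappa\,\theta R^{-2}\int u_G\,\big(-\Delta\psi+o(1)\big)\,dx\leq C_\psi\theta^2R^{n-4}.
\]
We divide by $\theta^2R^{n-3}$ and let $j\to\infty$. The result is
\[
\int_{B'_r(y_0)}(v-\psi+\delta)_+\,(-\Delta\psi)\,dy'\leq0 .
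\]
Hence $-1\leq v\leq\psi-\delta$ almost everywhere near $y_0$. Now \eqref{eq:mean}, with $l=\psi(y_0)-\delta/2$ and a small radius, gives $\overline v(y_0)\leq\psi(y_0)-\delta/2$. This is a contradiction.

\medskip
\emph{Step 4: conclusion.} In the same way $\underline v$ is superharmonic. So $v$ is both subharmonic and superharmonic as a distribution, and we may take it harmonic. By \eqref{eq:mean} and its counterpart, $\overline v\leq v\leq\underline v$ everywhere in $B'_{1/4}$. Since $\partial E_j$ meets $\{0\}\times\sph$, we have $\underline v(0)\leq0\leq\overline v(0)$, and so $v(0)=0$.

Let $\ell=\n v(0)$. There is $C_0=C_0(n)$ such that $|\ell|\leq C_0$ and $|v-\ell\cdot y'|\leq C_0|y'|^2$ in $B'_{1/8}$. Take $\eta=\min\{1/10,1/(4C_0)\}$. For large $j$, over $B_{\eta R}$, the support of $E_j$ lies in $\{y_n\leq\ell\cdot y'+\eta/2\}$ and that of its complement lies in $\{y_n\geq\ell\cdot y'-\eta/2\}$. So $E_j$ has height at most $\eta\theta/2$ in $B_{\eta R}$, with $e$ proportional to $(-\theta\ell/R,1)$.
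\end{proof}

\begin{theorem}\label{th:flat}
Let $n\geq2$ and let $E\subset M$ be a minimizer. If one blow-down of $E$ is a half-space, then $E$ is flat.
\end{theorem}

\begin{proof}
After a translation $\partial E$ meets $\{0\}\times\sph$. By Lemma \ref{lem:density} and the convergence in $L^1_{\rm loc}$, there are $R_j\to\infty$ and $\delta_j\to0$ such that $E$ has height at most $\delta_jR_j$ in $B_{R_j}$. Fix $\theta_0>0$. We may assume that $\delta_jR_j\geq\theta_0$ and $\delta_j\leq\eps_0$.

Starting from $(\theta,R)=(\delta_jR_j,R_j)$, we apply Proposition \ref{prop:improve} until $\theta<\theta_0$ for the first time. This is possible because $\theta/R$ is halved at each step. At the end $\theta\geq\eta\theta_0/2$, and so $R\geq\eta\theta_0/(2\delta_j)$. Letting $j\to\infty$, we find a unit vector $e$ with
\[
\{x\cdot e<-\theta_0\}\times\sph\subset E\subset\{x\cdot e\leq\theta_0\}\times\sph .
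\]
It remains to let $\theta_0\to0$ along a sequence for which the vectors $e$ converge.
\end{proof}

\section{Barriers near the Simons cone.}

In this section $(\alpha,\beta)=(0,1)$ and $n\geq8$, so that $A_\om$ is the projection onto $\om^\perp$. The mean curvature of the level sets of a function $z$ is
\[
H[z]=\divv_h\big(\n_hz/|\n_hz|\big).
\]

\begin{lemma}\label{lem:compare}
Let $z$ be smooth, with $dz\neq0$, in a bounded open set $U\subset M$. Assume that $\n_hz\neq0$ and $H[z]>0$ outside a closed submanifold $\Sigma_0$ of codimension at least two, possibly empty. Assume that $P(E;U)\leq P(E\setminus G;U)$ for all $G\Subset U$. Then the restriction of $z$ to $U\cap\spt E$ has no strict local maximum.
\end{lemma}

\begin{proof}
Otherwise, after shrinking $U$, for $t$ slightly below the maximum we have $G_t\Subset U$ and $|G_t|>0$. Let $\zeta_\rho$ be a cut-off function which vanishes within distance $\rho$ of $\Sigma_0$ and equals $1$ beyond distance $2\rho$, with $\int_{G_t}|\n\zeta_\rho|=O(\rho)$. Take $V=\zeta_\rho\n_hz/|\n_hz|$ in \eqref{eq:key} and let $\rho\to0$. Since $\mu_t(\Sigma_0)=0$, we get $\int_{G_t}H[z]\leq0$, a contradiction.
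\end{proof}

We write $x=(p,q,x'')\in\rr^4\times\rr^4\times\rr^{n-8}$ and $r=|(p,q)|$. For $r>0$ we put
\[
F=(|p|^2-|q|^2)\,r^{k-2},\quad k=\tfrac{31}{10},\qquad g=|\n F|,\qquad e=\n F/g,\qquad s=|A_\om e| .
\]
Thus $s=\sin\vartheta$, where $\vartheta$ is the angle between $\om$ and $e(x)$. Let $|p|=r\cos\phi$, $|q|=r\sin\phi$ and $D=(k^2\cos^22\phi+4\sin^22\phi)^{1/2}$. Then $F=r^k\cos2\phi$ and $g=r^{k-1}D$. Using the volume density $r^7\sin^32\phi$ we compute
\begin{equation}\label{eq:simons}
\divv e=\frac{\cos2\phi}{rD^3}\Big((7k-16)k^2\cos^22\phi+4(k-3)(4-k)\sin^22\phi\Big).
\end{equation}
Hence $(\divv e)/F$ is smooth and at least $c\,r^{-k-1}$.

Let $\iota$ be the reflection which interchanges $p$ and $q$. Orthogonal maps act on $x$ and $\om$ simultaneously. A function is \emph{odd}, respectively \emph{even}, if it is invariant under $O(4)\times O(4)$ and $\iota$ multiplies it by $-1$, respectively by $1$.

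\subsection{The barrier away from the singular set}

The correctors will solve equations for the operator
\[
\LL\chi=\divv_\om(s^{-1}\n_\om\chi).
\]
A direct computation gives
\begin{equation}\label{eq:power}
\LL s^b=b(b+n-4)\,s^{b-3}-b(b+n-3)\,s^{b-1}.
\end{equation}

A smooth function $\chi$ on $\{r>0,\ s>0\}$, independent of $x''$, has \emph{type $(j,b)$} if it is homogeneous of degree $-j$ in $(p,q)$ and satisfies the following condition. If $O(x)$ is a smooth local family of rotations with $O(x)e_n=e(x)$, then the derivatives of order $l$ in $\om$ of $\chi(x,O(x)\om)$, and of each of its $x$-derivatives, are $O(s^{b-l})$, locally uniformly in $x$. Types add under products. A derivative in $\om$ turns $(j,b)$ into $(j,b-1)$, and a derivative in $x$ turns it into $(j+1,b-1)$.

\begin{lemma}\label{lem:poisson}
Let $4-n<b<0$ and let $f$ have type $(j,b-3)$, with $\int f\,d\om=0$ for every $x$. There is a unique $\chi$ of type $(j,b)$ with $\LL\chi=f$ and $\int\chi\,d\om=0$.
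\end{lemma}

\begin{proof}
First fix $x$. By \eqref{eq:power}, $\LL s^b\leq-c\,s^{b-3}$ in small caps about the two poles. Using this barrier and an exhaustion by annuli, we solve the equation in the punctured caps with a function that is $O(s^b)$. Rescaled interior estimates give the bounds on its derivatives. Its flux through a small sphere about a pole is $O(s^{b+n-4})$, which tends to zero.

Subtracting a cut-off of this solution, we reduce to the case where $f$ vanishes near the poles and still has mean zero. Then we minimize $\int(|\n\chi|^2/(2s)+f\chi)\,d\om$ among the functions of $H^1(\sph)$ with mean zero. The minimizer is smooth away from the poles, and a truncation shows that it is bounded near them.

If $\LL\chi=0$ and $\chi=O(s^b)$, comparison with small multiples of $s^{b'}$, $4-n<b'<b$, shows that $\chi$ attains its maximum away from the poles. So $\chi$ is constant. We have obtained a linear solution operator, which is continuous for the weighted bounds and commutes with the isometries of $\sph$ preserving the pair of poles. Applying it to $f(x,O(x)\om)$ and to its $x$-derivatives gives the lemma.
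\end{proof}

The small parameter of the expansion is $\sigma=r^{-1}s^{-21/20}$.

\begin{lemma}\label{lem:formal}
For $j=1,\dots,4$ there are odd functions $\chi_j$ of type $(j,2-21j/20)$, and smooth even functions $m_j(p,q)$, homogeneous of degree $-k-j$, with the following properties. The function $\chi_1$ has type $(1,2)$, and $m_1\geq c\,r^{-k-1}$. If $z_0=F+g\sum\chi_j$ and $m=\sum m_j$, then
\[
H[z_0]=\frac{z_0\,m}{s}+O\Big(\frac{\sigma^5}{s}\Big)\qquad\text{where }\sigma\leq c .
\]
\end{lemma}

\begin{proof}
Let $\chi_j$, $m_j$ be any functions with these types, homogeneities and parities. Then
\[
\frac{\n_hz_0}{g\,s}=\Big(\frac{A_\om e}{s},0\Big)+\sum_j\Big(0,\frac{\n_\om\chi_j}{s}\Big)+\sum_j\Big(\frac{A_\om\n_x(g\chi_j)}{g\,s},0\Big).
\]
The first term is a unit vector of type $(0,0)$. Say that a term has \emph{order $i$} if it has type $(i,-21i/20)$; such a term is $O(\sigma^i)$. The $j$-th terms of the two sums have orders $j$ and $j+1$. Expanding $\xi\mapsto\xi/|\xi|$ at the first term, we get
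\[
\n_hz_0/|\n_hz_0|=V_0+\dots+V_4+O(\sigma^5),
\]
where $V_i$ has order $i$ and the first derivatives of the remainder are $O(\sigma^5/s)$. The function $\chi_i$ does not occur in $V_0,\dots,V_{i-1}$, and it occurs in $V_i$ only through $(0,\n_\om\chi_i/s)$. The product $g\chi_jm_l$ has order $j+l+1$. Taking the divergence and collecting terms by their homogeneity in $r$, we obtain
\[
H[z_0]-\frac{z_0\,m}{s}=\sum_{i=1}^4\Big(\LL\chi_i-\frac{Fm_i}{s}+T_i\Big)+O\Big(\frac{\sigma^5}{s}\Big).
\]
Here $T_i$ has type $(i,-1-21i/20)$ and depends only on $\chi_j,m_j$ with $j<i$. It is odd, because $H$ commutes with isometries and $H[-z]=-H[z]$. We make the four brackets vanish one after the other.

Let $B$ be the restriction of $D^2F/g$ to $e^\perp$, let $B^\circ$ be its traceless part, and let $\hat\om$ be the normalized projection of $\om$ to $e^\perp$. Then $s\,H[F]$ is the trace of $B$ on $\{e,\om\}^\perp$, that is,
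\[
T_1=H[F]=\frac1s\Big(\frac{n-2}{n-1}\divv e-B^\circ(\hat\om,\hat\om)\Big).
\]
We take $m_1=\frac{n-2}{n-1}(\divv e)/F$, which has the required lower bound by \eqref{eq:simons}. We take $\chi_1=\gamma(\vartheta)B^\circ(\hat\om,\hat\om)$, where $\gamma$ has to solve
\[
\gamma''+(n-3)\cot\vartheta\,\gamma'-\frac{2(n-1)}{\sin^2\vartheta}\,\gamma=1\qquad\text{in }(0,\pi).
\]
The operator on the left maps $\sin^2\vartheta$ to $-2-2(n-1)\sin^2\vartheta$. So the solutions with zero boundary values on $[\delta,\pi-\delta]$ satisfy $|\gamma|\leq\frac12\sin^2\vartheta$. Letting $\delta\to0$ we get a solution which is symmetric about $\pi/2$, and $\chi_1$ is odd of type $(1,2)$.

Let $2\leq i\leq 4$. Since $1+21i/20<n-1$, the integral $\int T_i\,d\om$ is a smooth odd function of $(p,q)\neq0$. It vanishes where $|p|=|q|$, because there $\iota x$ lies in the $O(4)\times O(4)$ orbit of $x$. As $\n F\neq0$, the equation $Fm_i\int s^{-1}d\om=\int T_i\,d\om$ defines a smooth even function $m_i$. Now Lemma \ref{lem:poisson}, with $b=2-21i/20\in(4-n,0)$, gives $\chi_i$ with $\LL\chi_i=Fm_i/s-T_i$. It is odd by uniqueness.
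\end{proof}

We absorb the remainder with a singular term. Let
\[
\psi=r^{-21/5}s^{-7/2},\qquad \zout=z_0-g\psi,\qquad s_0=r^{-7/10}.
\]

\begin{lemma}\label{lem:outer}
If $r$ is large, $s\geq s_0$ and $\zout\geq1$, then $\n_h\zout\neq0$ and $H[\zout]>0$.
\end{lemma}

\begin{proof}
Let $\tau=\psi/s^2$. For $s\geq s_0$ we have $\sigma\leq r^{-53/200}$, $\tau\leq r^{-7/20}$ and $\sigma^5\leq r^{-4/5}\tau$. Passing from $z_0$ to $\zout$ adds to $\n_hz_0/(gs)$ the vector $-(0,\n_\om\psi/s)$, of size $O(\tau)$, and a vector of size $O(\tau/r)$. Each derivative costs at most a factor $C/s$. Hence
\[
H[\zout]=H[z_0]-\LL\psi+O\big((\sigma+\tau)\tau/s\big).
\]
By \eqref{eq:power} with $b=-7/2$, and since $n\geq8$, we have $-\LL\psi\geq\tau/s-Cr^{-21/5}$. For large $r$ we have $m\geq c\,r^{-41/10}$, and $z_0\geq\zout\geq1$. Therefore
\[
H[\zout]\geq c\,r^{-41/10}+\frac{\tau}{2s}-Cr^{-21/5}>0.\qedhere
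\]
\end{proof}

\subsection{The barrier near the singular set}

For a function $f(x)$ with $\n f\neq0$ let $s_f=|A_\om\n f|/|\n f|$. Its square is smooth. We put
\[
f=F-\tfrac12\,g\,r^{-7/4},\qquad\lambda=\tfrac1{16}\,g\,r^{-7/20},\qquad\zin=f+\lambda s_f^2 .
\]

\begin{lemma}\label{lem:inner}
If $r$ is large and $0<s_f\leq1/2$, then $\n_h\zin\neq0$ and $H[\zin]>0$. The same holds near a point $x_0$ with $r(x_0)$ large if $f$ is replaced by $f-|x-x_0|^4$ and $\lambda$ by $\lambda/2$.
\end{lemma}

\begin{proof}
In both cases let $K=\lambda/|\n f|$, which is comparable to $r^{-7/20}$, and $e_f=\n f/|\n f|$. The derivatives of order $i=1,2$ of $e_f$, $\log\lambda$ and $\log|\n f|$ are $O(r^{-i})$. In the second case this is true near $x_0$, since the third order jet of $f$ at $x_0$ is unchanged. Thus
\[
\frac{\n_h\zin}{|\n f|\,s_f}=\Big(\frac{A_\om e_f}{s_f}+O(K/r),\ 2K\n_\om s_f\Big).
\]
In each term a derivative in $\om$ costs a factor $C/s_f$, and a derivative in $x$ costs $C/(rs_f)$. The norm of this vector is $1+O(K^2+K/r)$. Therefore
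\[
H[\zin]=2K\Delta_\om s_f+O\Big(\frac{K^3+1/r}{s_f}\Big).
\]
Now $\Delta_\om s_f=(n-2)/s_f-(n-1)s_f\geq1/s_f$ for $s_f\leq1/2$, and $K^3+1/r=o(K)$.
\end{proof}

For $r\geq r_0$, with $r_0$ large, we paste the two barriers:
\[
Z=\begin{cases}\zin,& s\leq s_0,\\ \max\{\zin,\zout\},& s_0\leq s\leq2s_0,\\ \zout,& s\geq2s_0 .\end{cases}
\]

\begin{proposition}\label{prop:barrier}
If $r_0$ is large, then $Z$ is well defined and locally Lipschitz on $\{r\geq r_0\}$, it does not depend on $x''$, and
\begin{enumerate}
\item[(i)] $|Z-F|\leq Cr^{k-2}$ and $Z+Z\circ\iota<0$;
\item[(ii)] if $r>r_0$ and $Z>1$ at a point $P_0\in\spt E$, and the perimeter of $E$ cannot be decreased by removing a subset of some neighborhood of $P_0$, then $Z|_{\spt E}$ does not have a local maximum at $P_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $|s_f-s|\leq Cr^{-11/4}$. For $s_0\leq s\leq2s_0$ we have $\chi_1=O(s^2/r)$, and $\chi_j=O(s^2\sigma^2)$ for $j\geq2$. All these are $o(r^{-7/4})$. So, with $y=s/s_0$ and $r\to\infty$,
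\[
\frac{\zin-F}{g\,r^{-7/4}}=-\frac12+\frac{y^2}{16}+o(1)\quad(y\leq2),\qquad\frac{\zout-F}{g\,r^{-7/4}}=-y^{-7/2}+o(1)\quad(1\leq y\leq2).
\]
Hence $\zin>\zout$ at $s=s_0$ and $\zin<\zout$ at $s=2s_0$, so $Z$ is well defined and locally Lipschitz. On the $\iota$-invariant set $\{s\leq2s_0\}$ we have $Z<F$, and $F$ is odd. On its complement $Z+Z\circ\iota=-2g\psi$. Finally $\sum\chi_j-\psi=O(1/r)$ for $s\geq s_0$. This proves (i).

Suppose that $P_0=(x_0,\om_0)$ is a local maximum as in (ii). One of the functions $\zin,\zout$, call it $z$, equals $Z$ at $P_0$ and is at most $Z$ nearby. So $z|_{\spt E}$ has a local maximum at $P_0$.

If $z=\zout$, or if $z=\zin$ and $s_f(P_0)>0$, then $H[z](P_0)>0$ by Lemmas \ref{lem:outer} and \ref{lem:inner}. Subtracting the fourth power of the Riemannian distance to $P_0$ makes the maximum strict and contradicts Lemma \ref{lem:compare}.

If $z=\zin$ and $s_f(P_0)=0$, let $\tilde f=f-|x-x_0|^4$ and $\tilde z=\tilde f+\frac\lambda2s_{\tilde f}^2$. Since $s_{\tilde f}-s_f=O(|x-x_0|^3)$, near $P_0$ we have
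\[
z-\tilde z\geq\tfrac12|x-x_0|^4+\tfrac\lambda4s_f^2,\qquad \tilde z(P_0)=z(P_0).
\]
So $\tilde z|_{\spt E}$ has a strict local maximum at $P_0$. By Lemma \ref{lem:inner}, $H[\tilde z]>0$ near $P_0$ outside $\{s_{\tilde f}=0\}$, which has codimension $n-1$. This again contradicts Lemma \ref{lem:compare}.
\end{proof}

\section{Classification of entire minimizers in the roto-translation spaces.}

\begin{theorem}\label{th:main}
Let $2\leq n\leq7$ and let $\alpha,\beta\geq0$ be not both zero. A set $E\subset\rr^n\times\sph^{n-1}$ is a non-trivial entire minimizer if and only if it is flat.
\end{theorem}

\begin{proof}
Flat sets are minimizers by Remark \ref{rem:cal}. Conversely, by Proposition \ref{prop:blowdown} a non-trivial minimizer has a blow-down, which is a non-trivial Euclidean minimizer. For $n\leq7$ this is a half-space, \cite{Si}, \cite[Chapter 17]{Gi}. Theorem \ref{th:flat} applies.
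\end{proof}

\begin{corollary}\label{cor:half}
A non-trivial minimizer $E$ is flat in each of the following cases:
\begin{enumerate}
\item[(i)] $n$ is arbitrary and $E\subset\{x_n<0\}\times\sph$;
\item[(ii)] $n\leq8$ and $E=\{x_n<u(x',\om)\}$ for a measurable $u:\rr^{n-1}\times\sph\to[-\infty,\infty]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $E_\infty$ be a blow-down and $\mathcal K$ a tangent cone at infinity of $E_\infty$. By the Euclidean monotonicity formula and Theorem \ref{th:flat}, it is enough to show that $\mathcal K$ is a half-space. In case (i), $\mathcal K$ is a non-trivial minimizing cone contained in a half-space, so it is that half-space, \cite[Chapter 15]{Gi}.

In case (ii) we may assume $n=8$, and then $\partial\mathcal K$ is smooth outside the origin. The last component $\nu_n$ of its outer normal is non-negative and solves $\Delta\nu_n+|\mathrm{II}|^2\nu_n=0$ on the link, which is compact and connected. If $\nu_n>0$, integration gives $\mathrm{II}=0$. Otherwise $\nu_n\equiv0$, so $\mathcal K$ is invariant along $e_n$ and is smooth at the origin too.
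\end{proof}

\begin{theorem}\label{th:sharp}
Let $n\geq8$ and give $\rr^n\times\sph^{n-1}$ its pseudo-hermitian structure. There is an entire minimizer $E$ whose only blow-down is $\{|p|<|q|\}\times\rr^{n-8}$. In particular $E$ is non-trivial and is not flat.
\end{theorem}

\begin{proof}
By the coarea formula we can choose $t\in(0,1)$ so that $E_0=\{r>r_0,\ Z<t\}$ has locally finite perimeter. Let $t_0=\max\{1,\sup_{\{r=r_0\}}Z\}$. By the direct method, for every $R$ there is a set $E_R$ which minimizes $P(\,\cdot\,;B_{R+1}\times\sph)$ among the sets equal to $E_0$ outside $B_R\times\sph$.

We claim that $Z\leq t_0$ on $\spt E_R\cap\{r\geq r_0\}$. This holds outside $\overline{B_R}\times\sph$. So if the claim fails, $Z$ attains a maximum larger than $t_0$ at a point $P_0$ with $r>r_0$. Near $P_0$ the set $E_0$ is empty. Hence removing from $E_R$ a subset close to $P_0$ gives a competitor, even if $P_0\in\partial B_R\times\sph$. This contradicts Proposition \ref{prop:barrier}(ii).

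By Proposition \ref{prop:barrier}(i), $Z<0$ on $\iota(M\setminus E_0)\cap\{r>r_0\}$. So the same argument applies to $\iota(M\setminus E_R)$. Using $|Z-F|\leq Cr^{k-2}$ we conclude that, in $\{r>r_0\}$,
\begin{equation}\label{eq:trap}
\{F<-t_0-Cr^{k-2}\}\subset E_R\subset\{F\leq t_0+Cr^{k-2}\}.
\end{equation}

As in Lemma \ref{lem:density}, the perimeters of the sets $E_R$ are locally bounded as $R\to\infty$. So a subsequence converges in $L^1_{\rm loc}$ to a set $E$. Lower semicontinuity, together with the replacement along spheres used in Proposition \ref{prop:blowdown}, shows that $E$ is a minimizer. It satisfies \eqref{eq:trap}. Since $F$ is homogeneous of degree $k$, the only blow-down of $E$ is $\{F<0\}$.
\end{proof}

\begin{remark}
The barriers use that the singular set of a flat hypersurface has high codimension. When $\beta=0$ it has codimension one, and we do not know whether the bound $n\leq7$ is sharp for that structure. We have not proved that the bound $n\leq8$ in Corollary \ref{cor:half}(ii) is sharp. Our arguments use minimality in an essential way and do not classify stable hypersurfaces.
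\end{remark}

\end{document}
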